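\documentclass[10pt,reqno]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rel}{rel}
\DeclareMathOperator{\diag}{diag}
\newcommand{\D}{\mathbb{D}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HB}{\mathrm{HB}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathscr{Y}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Optimal Poincar\'e--Hopf bounds and the Conley index\\ for relative braid classes}
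\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Poincar\'e--Hopf theorem of Muna\`o and Vandervorst concerns a proper relative braid class with one free strand. It identifies the index sum of the closed integral curves in the class with the Euler characteristic of braid Floer homology, and computes this number from a finite complex. We allow any number of free strands and determine the homology itself. It is isomorphic to the homological Conley index of the discretized class, as conjectured by van den Berg, Ghrist, Vandervorst and W\'ojcik. Its Poincar\'e polynomial is a product of factors of degree at most one, which are read off from the Thurston normal form of the skeleton. The resulting bounds are optimal. The least number of non-degenerate closed braids in the class is the absolute value of the Euler characteristic for arbitrary vector fields, and the total dimension of the homology for Hamiltonian ones.
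\end{abstract}

\section{Introduction}

We study smooth vector fields $X(x,t)$ on the closed unit disc $\D\subset\R^2$, with $x=(p,q)$, that have period $1$ in $t$ and are tangent to $\partial\D$. Suppose that some closed integral curves of $X$ are known. Together they form a \emph{skeleton} $y$, which is a smooth loop of $m$-point subsets of the interior of $\D$. We ask which further closed integral curves $X$ must have, and how many. We take $m\ge2$ and write $\cF(y)$ for the set of fields with skeleton $y$. Let $J$ be the rotation by $\pi/2$. We write $\cH(y)$ for the set of $1$-periodic Hamiltonians $H$ that vanish on $\partial\D$ and for which $X_H=J\nabla H$ lies in $\cF(y)$.

A \emph{braid relative to $y$}, with $n$ free strands, is a loop $x$ of $n$-point subsets of $\D$ with $x(t)\cap y(t)=\varnothing$. Its strands can be labelled so that $x^\alpha(t+1)=x^{\sigma(\alpha)}(t)$ for a permutation $\sigma$. The cycles of $\sigma$ give the \emph{components} $x_1,\dots,x_r$, which are closed curves of periods $k_1,\dots,k_r$. A \emph{braid class} $\Omega$ is a path component of the space of these loops. The fibers $[x]\rel y$ of \cite{GVVW,MV} are unions of such classes, and the invariants below are additive.

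A \emph{collapse} of $\Omega$ is a uniform limit $x$ of elements of $\Omega$ with two properties:
\begin{enumerate}
\item[(i)] any two strands of $x\cup y$ are disjoint or identical, and each strand lies in $\partial\D$ or in the interior;
\item[(ii)] two strands are identical, or some strand lies in $\partial\D$.
\end{enumerate}
The class is \emph{proper} if it has no collapse.\footnote{This is the notion described in \cite{MV}. It does not exclude limits in which two identical strands also run into a third. It suffices for the isolation property on which \cite{GVVW} rests: a bounded solution of \eqref{CR} in the closure of $\Omega$ with two identical strands, or with a strand in $\partial\D$, has a collapse as a limit point.} The set of braids in $\Omega$ whose strands are integral curves of $X$ is denoted by $\Crit_X(\Omega)$, or by $\Crit_H(\Omega)$ if $X=X_H$. Let $\psi_t$ be the flow of $X$. Such a braid is \emph{non-degenerate} if no $D\psi_{k_j}(x_j(0))$ has the eigenvalue $1$.

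\subsection{A short account of braid Floer homology}

Let $\Omega$ be proper, let $H\in\cH(y)$, and let $J_t$ be a loop of compatible almost complex structures on $\D$. A \emph{trajectory in $\Omega$} is a bounded solution of the Cauchy--Riemann equations
\begin{equation}\label{CR}
u_s=J_t(u)\bigl(u_t-X_H(u,t)\bigr),
\end{equation}
taken strand by strand, with $u(s,\cdot)\in\Omega$ for all $s$. These equations are the negative gradient flow of the action $\sum_\alpha\int_0^1 (p^\alpha q^\alpha_t-H(x^\alpha,t))\,dt$. The pair $(H,J_t)$ is \emph{regular} if $\Crit_H(\Omega)$ is non-degenerate and the linearization of \eqref{CR} is onto along every trajectory in $\Omega$.

A non-degenerate braid is graded by the sum $\mu(x)$ of the Conley--Zehnder indices of its components. A minimum, a saddle and a maximum of a $C^2$-small autonomous Hamiltonian have indices $1$, $0$ and $-1$. Counting trajectories modulo $2$ defines a complex generated by $\Crit_H(\Omega)$. Its homology is the \emph{braid Floer homology} $\HB_*(\Omega)$. We use the following results of \cite{GVVW}.
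\begin{enumerate}
\item[(B1)] For fixed $J_t$ the regular Hamiltonians are $C^\infty$-dense in $\cH(y)$. Along a trajectory from $x_-$ to $x_+$ the linearization has Fredholm index $\mu(x_-)-\mu(x_+)$.
\item[(B2)] $\HB_*(\Omega)$ does not depend on the regular pair and is invariant under isotopies of $y$.
\item[(B3)] Composition with a positive full twist gives $\HB_{k+2n}(\Omega\cdot\Delta^2)\cong\HB_k(\Omega)$.
\end{enumerate}
We put $P_\Omega(z)=\sum_k\dim\HB_k(\Omega)\,z^k$. The \emph{Euler--Floer characteristic} is $\chi(\Omega)=P_\Omega(-1)$.

\subsection{The Poincar\'e--Hopf formula and the optimal bounds}

For an isolated $x\in\Crit_X(\Omega)$ define
\[
\iota(x)=\prod_{j=1}^r\bigl(-\ind(\psi_{k_j},x_j(0))\bigr),
\]
where $\ind$ is the fixed point index. For $n=1$ this is the index used by Muna\`o and Vandervorst \cite{MV}, and the next statement is their main theorem.

\begin{theorem}[Poincar\'e--Hopf formula]\label{thm:PH}
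Let $\Omega$ be a proper class with any number of free strands. If $X\in\cF(y)$ and $\Crit_X(\Omega)$ is finite, then
\[
\sum_{x\in\Crit_X(\Omega)}\iota(x)=\chi(\Omega).
\]
\end{theorem}

The formula gives a lower bound for arbitrary fields, and the Morse inequalities give a larger one for Hamiltonian fields. Neither can be improved, in any class.

\begin{theorem}[Optimal bounds]\label{thm:sharp}
Let $\Omega$ be a proper class. Consider the fields $X\in\cF(y)$ for which all elements of $\Crit_X(\Omega)$ are non-degenerate.
\begin{enumerate}
\item[(i)] The minimum of $\#\Crit_X(\Omega)$ over all these fields is $|\chi(\Omega)|$.
\item[(ii)] The minimum over the Hamiltonian ones is $\dim\HB_*(\Omega)$.
\end{enumerate}
In particular, $\Crit_X(\Omega)\neq\varnothing$ for every $X\in\cF(y)$ if and only if $\chi(\Omega)\ne0$. It is non-empty for every Hamiltonian $X\in\cF(y)$ if and only if $\HB_*(\Omega)\ne0$.
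\end{theorem}

\begin{theorem}\label{thm:structure}
If $\Omega$ is a proper class with $r$ free components, then
\[
P_\Omega(z)=z^\kappa\,P_1(z)\cdots P_r(z),\qquad \kappa\in\Z,
\]
where each $P_j$ has one of the forms $c$, $1+cz$, $c+z$ with an integer $c\ge0$.
\end{theorem}

The factors are given in \eqref{factors} in terms of the Thurston normal form of $y$. A class is thus forced for Hamiltonian fields, and not for all fields, exactly when no factor vanishes and one factor is $1+z$. This factor comes from an annulus of Poincar\'e--Birkhoff type.

\subsection{Discretization and the Conley index}

We recall the discrete braids of \cite{GVV}. A \emph{discrete braid} of period $d$ is an unordered collection $\xi$ of real sequences with $\xi^\alpha_{i+d}=\xi^{\sigma(\alpha)}_i$. It is \emph{singular} if the difference $w$ of two strands satisfies $w_i=0$ and $w_{i-1}w_{i+1}\ge0$ for some $i$. Otherwise linear interpolation gives a diagram with transverse crossings. Making all crossings positive gives a closed braid $\Lambda\xi$, see Section \ref{sec:lift}.

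A \emph{discrete skeleton} is a discrete braid $Q$ whose values lie in $(-1,1)$ and are distinct for each $i$. For every $y$ and all large $\ell$, the braid $y\cdot\Delta^{2\ell}$ is isotopic to some $\Lambda Q$. Let $Q^*$ be $Q$ together with the constant strands $\pm1$. A \emph{discrete class} is a component of the set of $\xi$ with values in $(-1,1)$ for which $\xi\cup Q^*$ is non-singular. Its closure $N$ is a compact polyhedron. The \emph{exit set} $N^-$ is the closure of the codimension one faces across which the number of crossings decreases.

\begin{theorem}\label{thm:iso}
Let $\Omega$ be a proper class with $n$ free strands, and let $y\cdot\Delta^{2\ell}$ be isotopic to $\Lambda Q$, where $Q$ is a discrete skeleton of any period. Let $N_1,\dots,N_l$ be the closures of the discrete classes that $\Lambda$ maps into the class corresponding to $\Omega\cdot\Delta^{2\ell}$. Then
\[
\HB_k(\Omega)\cong\bigoplus_{j=1}^l H_{k+2n\ell}(N_j,N_j^-;\Z_2)\qquad\text{for all }k\in\Z .
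\]
\end{theorem}

Only the skeleton has to be positive, and $l=0$ is allowed. That braid Floer homology agrees with the Conley index of \cite{GVV} was conjectured in \cite{GVVW}. Theorem \ref{thm:iso} proves this; Remark \ref{rem:GVV} gives the translation to the invariant as defined in \cite{GVV}. In \cite{MV} the two Euler characteristics are shown to agree for $n=1$.

\subsection{Relation to earlier work}

Jiang and Zheng \cite{JZ} applied the fixed point index on configuration spaces to braid forcing, and characterized the braids that are forced for all homeomorphisms. Theorem \ref{thm:PH} is a short application of their approach. The existence criterion $\chi(\Omega)\neq0$ is in substance theirs.

For $n=1$, Theorems \ref{thm:sharp} and \ref{thm:structure} are counterparts, for the punctured disc, of results on fixed points of surface maps. These are due to Jiang and Guo \cite{JG} for diffeomorphisms and to Cotton-Clay \cite{CC1,CC2} for area-preserving maps. Our normal form follows those papers and uses the slowing down of Gerber and Katok \cite{GK}. What is added here is the treatment of periodic orbits, and of collections of them, with prescribed braiding.

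Czechowski and Vandervorst \cite{CV} showed by means of twist maps that the discrete Conley index forces periodic points of area-preserving disc maps. Their argument does not involve Floer homology. The recent braided Floer homology of Grunder \cite{Gr} is a different theory, which depends on the Hamiltonian. The degeneration behind Theorem \ref{thm:iso} is inspired by the adiabatic limit of Salamon and Weber \cite{SW}. We degenerate to a finite dimensional flow instead of the heat flow. This opens a spectral gap, so that a centre manifold in the sense of \cite{VI} contains all bounded solutions.

We work only on the disc and with coefficients in $\Z_2$. If degenerate orbits are allowed, we decide whether the minimal number of braids in a class is zero, but we do not determine it otherwise.

\section{Closed integral curves}

\begin{lemma}\label{lem:compact}
Let $\Omega$ be proper, let $X^\nu\to X$ in $\cF(y)$ in the $C^1$-topology, and let $x^\nu\in\Crit_{X^\nu}(\Omega)$. Then a subsequence converges to an element of $\Crit_X(\Omega)$, and this element lies in the interior of $\D$.
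\end{lemma}

\begin{proof}
By the Arzel\`a--Ascoli theorem a subsequence converges to a collection $x$ of integral curves of $X$. By uniqueness for the initial value problem, $x$ has property (i) of a collapse. Hence it does not have property (ii). So $x$ is a braid in the interior, and it lies in $\Omega$ because braid classes are open.
\end{proof}

The same argument shows that every collection of integral curves in the closure of $\Omega$ belongs to $\Omega$.

\begin{proof}[Proof of Theorem \ref{thm:PH}]
The map $\psi_1$ acts on the manifold of $n$-point subsets of $\operatorname{int}\D\setminus y(0)$. Its fixed points are the braids of integral curves. By Lemma \ref{lem:compact}, $\Crit_X(\Omega)$ is a compact and relatively open set of fixed points, so it has a fixed point index $I(X)$. Take a regular $H\in\cH(y)$. The lemma applies along the homotopy $(1-\lambda)X+\lambda X_H$, and therefore $I(X)=I(X_H)$.

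Near an isolated braid $x$ the map is a product, over the components, of maps
\[
(z_1,\dots,z_k)\mapsto(\psi_1z_k,\psi_1z_1,\dots,\psi_1z_{k-1}).
\]
Such a map has the same index as $\psi_k$, see \cite[\S2.4]{JZ}. Thus $I(X)=(-1)^r\sum_x\iota(x)$. For a non-degenerate Hamiltonian orbit of period $k$ one has $(-1)^{\mu}=-\sgn\det(\mathrm{Id}-D\psi_k)$. So $\iota(x)=(-1)^{\mu(x)}$ on $\Crit_H(\Omega)$, and $I(X_H)=(-1)^r\chi(\Omega)$.
\end{proof}

\section{A normal form for the skeleton}

The skeleton determines a mapping class of $(\D,y(0))$. By the Nielsen--Thurston classification \cite{Th}, it has a representative that permutes a family of disjoint annuli and the complementary \emph{pieces}. Each piece has negative Euler characteristic once $y(0)$ is removed. Its first return map has finite order, or it is pseudo-Anosov after the boundary circles are shrunk to marked points. No annulus returns with its boundary circles exchanged, because $\partial\D$ is invariant.

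We build a smooth area-preserving map $\phi$ in this class, up to conjugacy. Below, $(\rho,\theta)$ are coordinates in which the area form is $d\rho\wedge d\theta$, and $\psi^h_t$ is the flow of $X_h$.
\begin{enumerate}
\item[(a)] On the pieces of finite order, choose an invariant area form. Choose also an invariant hyperbolic metric with geodesic boundary and with cusps at $y(0)$.

\item[(b)] On the pseudo-Anosov pieces use the area form of the two measured foliations. Scale the measures so that all steps in a cycle of pieces stretch by the same factor. Near a singular or marked point with $\nu$ prongs the map is $\tau\circ\psi_1^h$. Here $h=c_0\rho\sin\nu\theta$, the point is $\rho=0$, and $\tau$ is a rigid motion of finite order preserving $h$. Replace $c_0\rho$ by a smooth function $\beta(\rho)$ with
\[
\beta=0\ \text{ for }\rho\le\delta,\qquad \beta'>0\ \text{ for }\rho>\delta,\qquad \beta=c_0\rho\ \text{ for }\rho\ge2\delta .
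\]
We call $\{\rho\le\delta\}$ a \emph{core}. If the point stands for a boundary circle, delete $\{\rho<\delta/2\}$ from the core.

\item[(c)] On the annuli let $\phi(\rho,\theta)=(\rho,\theta+\omega(\rho))$, with the same $\omega$ along each cycle. The end values of $\omega$ are rational multiples of $2\pi$, dictated by the mapping class. Take $\omega$ monotone. Let it be constant on an interval at each end, and on an interval for each of the finitely many values that produce points of period at most $n$. These sub-annuli are the \emph{plateaus}. Elsewhere let $\omega'\ne0$.
\end{enumerate}
The parts are glued along collars on which $\phi$ is a rigid rotation.

A \emph{block} is a connected component of the union of the finite order pieces, the cores and the plateaus. Near the blocks we have $\phi=\tau\circ\psi^h_1$. Here $\tau$ is area-preserving and of finite order, and $h$ is $\tau$-invariant and vanishes on the blocks. Beyond each boundary circle of a block, other than $\partial\D$, the function $h$ has one of the forms
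\begin{equation}\label{ends}
\beta(\rho)\sin\nu\theta,\qquad \beta(\rho),\qquad -\beta(\rho),
\end{equation}
where $\rho$ increases away from the block and $\beta'>0$. We speak of a \emph{pronged}, a \emph{positive} and a \emph{negative end}.

\begin{lemma}\label{lem:nielsen}
Let $\delta$ be small and $1\le k\le n$.
\begin{enumerate}
\item[(i)] Every component of $\Fix\phi^k$ is a block or a non-degenerate fixed point.
\item[(ii)] Fixed points of $\phi^k$ that are Nielsen equivalent in $\D\setminus y(0)$ lie in the same component.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) As $\delta\to0$, the map in (b) converges uniformly to the pseudo-Anosov map. That map has finitely many points of period at most $n$. The regular ones are hyperbolic and are not affected by the modification. Near the others, a fixed point of $\tau^k\psi^h_k$ is periodic for the flow of $h$, since $\tau$ has finite order and commutes with the flow. The flow has no periodic point outside the core: $\theta$ is strictly monotone in each invariant sector between zeros of $\sin\nu\theta$, and $\rho$ is strictly monotone on the separating rays.

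In an annulus the fixed points fill plateaus. On an invariant block, $\phi^k$ preserves orientation and has finite order. So it is the identity, or it has isolated interior fixed points at which its derivative is a non-trivial rotation.

(ii) In the universal cover of $\D\setminus y(0)$, the lifted pieces and annuli are separated by lines and are arranged in a tree. Let $\tilde\phi$ be a lift of $\phi^k$. We show that $\Fix\tilde\phi$ is connected. On the parts that it preserves, $\tilde\phi$ behaves as follows.
\begin{enumerate}
\item[(1)] On a finite order piece it is an orientation-preserving hyperbolic isometry. Suppose that it fixes two points, or fixes a point and preserves a boundary line, or preserves two boundary lines. Then it fixes a geodesic segment and is the identity.
\item[(2)] On a pseudo-Anosov piece, its fixed points and invariant boundary lines all belong to one lifted core, or they reduce to one regular point. Indeed, each of them gives a fixed point of the corresponding lift of the unmodified map, acting on the metric completion of the cover. That lift expands one transverse pseudo-metric and contracts the other, so it has at most one fixed point. On a lifted core, $\tilde\phi$ is a rotation of a disc or a translation of a strip.
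\item[(3)] On a lifted annulus it translates each line $\rho=\mathrm{const}$, by an amount that is monotone in $\rho$. So its fixed set there is connected.
\end{enumerate}
Two fixed points in the same part are therefore joined in $\Fix\tilde\phi$. If they lie in different parts, $\tilde\phi$ preserves all parts and lines between them. By (1) and (2), a piece that is crossed on the way is fixed pointwise. In a piece that contains one of the two points, the next line is fixed pointwise and is joined to that point in $\Fix\tilde\phi$. Every line borders a piece, so all lines on the way are fixed pointwise. Now (3) joins the two points.
\end{proof}

By Moser's theorem we may regard $\phi$ as an area-preserving map of the standard disc. It is the time-one map of a Hamiltonian that vanishes on $\partial\D$, see \cite[\S2]{GVVW}. The braid traced by the marked points agrees with $y$ up to isotopy and full twists. Compose the Hamiltonian isotopy with full rotations, and conjugate it by a loop of area-preserving maps. We obtain $H_0\in\cH(y)$ whose time-one map is conjugate to $\phi$, and we identify the two maps.

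\begin{proposition}\label{prop:product}
Let $\Omega$ be proper. Then $\Crit_{H_0}(\Omega)$ is empty or a product $F_1\times\dots\times F_r$. Each $F_j$ is a non-degenerate orbit of period $k_j$, or the space of $\phi$-orbits through a block all of whose points have minimal period $k_j$. The orbits in different $F_j$ are distinct, and they avoid $y(0)$ and $\partial\D$.
\end{proposition}

\begin{proof}
Let $x\in\Crit_{H_0}(\Omega)$, and let $C_j$ be the component of $\Fix\phi^{k_j}$ that contains $x_j(0)$. Move the points $x_j(0)$ along paths in the sets $C_j$. This gives a path of collections of integral curves. The set of parameters for which the collection lies in $\Omega$ is open, and it is closed by Lemma \ref{lem:compact}. So every choice of points in $C_1\times\dots\times C_r$ gives a braid in $\Omega$ in the interior of $\D$. Together with Lemma \ref{lem:nielsen}(i), this shows that the sets $F_j$ of orbits through $C_j$ have the stated properties.

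Conversely, let $x'\in\Crit_{H_0}(\Omega)$. A path from $x$ to $x'$ in $\Omega$ deforms $x_j$ to a component of $x'$ in the complement of $y$. This is a Nielsen equivalence between fixed points of $\phi^{k_j}$. By Lemma \ref{lem:nielsen}(ii) that component belongs to $F_j$.
\end{proof}

\section{The proof of Theorems \ref{thm:sharp} and \ref{thm:structure}}

A non-degenerate braid has $\iota=\pm1$, so Theorem \ref{thm:PH} gives the lower bound in Theorem \ref{thm:sharp}(i). If $\Crit_H(\Omega)$ is non-degenerate, a small regular perturbation of $H$ does not change its cardinality, by Lemma \ref{lem:compact}. This gives the lower bound in (ii). It remains to construct fields that attain the bounds and to compute $P_\Omega$. If $\Crit_{H_0}(\Omega)=\varnothing$, then $P_\Omega=0$ and $H_0$ attains both bounds. So we assume that $\Crit_{H_0}(\Omega)=\prod F_j$.

If $F_j$ is a point, put $P_j=1$. Otherwise $F=F_j$ is the quotient of a planar surface by a free cyclic action, and hence is a compact connected planar surface. The function $h$ descends to a neighbourhood of $F$, with ends of the form \eqref{ends}. Let $e$ be the total number of prongs at the ends of $F$, minus the Euler characteristic of $F$. Put
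\begin{equation}\label{factors}
P_j(z)=\begin{cases}
(e+1)+z&\text{if all ends of $F$ are positive},\\
1+(e+1)z&\text{if all ends of $F$ are negative},\\
e&\text{otherwise}.
\end{cases}
\end{equation}

\begin{lemma}\label{lem:morse}
There is a Morse function $f$ on a neighbourhood of $F$ with the following properties. Near and beyond each end it has the form \eqref{ends} of that end, with $\beta$ replaced by a function $\gamma$ such that $\gamma,\gamma'>0$. In the three cases of \eqref{factors}, its critical points are respectively $e+1$ saddles and a minimum, $e+1$ saddles and a maximum, and $e$ saddles.
\end{lemma}

\begin{proof}
In a collar of a pronged end write $f=\operatorname{Im}\zeta^\nu$, with $\zeta=\gamma(\rho)^{1/\nu}e^{i\theta}$. Choose $\gamma$ so that the curve on which $\zeta^\nu$ lies on the boundary of the square $[-1,1]^2$ is in the interior of $F$, and cut $F$ along it. In the collars of the other ends cut along $f=\pm1$.

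What remains is a connected cobordism from $\{f=-1\}$ to $\{f=1\}$ with product sides. By cancellation of handles \cite{Mil}, $f$ extends to a Morse function that has no minimum if the bottom is non-empty, and exactly one otherwise. The same holds for maxima and the top. The indices of the zeros of $\nabla f$ add up to $-e$, which gives the number of saddles.
\end{proof}

Let $U$ be a small $\tau$-invariant neighbourhood of the orbit of the block. Embed the planar surface $U/\tau$ in $\R^2$, preserving the area form. With $\psi_t$ the flow of $H_0$, the maps $\Theta_t=\psi_t\circ\psi^h_{-t}$ satisfy $\Theta_{t+1}=\Theta_t\circ\tau$, and they transform $X_h$ into $X_{H_0}$. On $\Theta_t(U)$ let $J_t$ be the image of the standard structure of $\R^2$, and add $\eta f\circ\Theta_t^{-1}$ to $H_0$. Do this for every surface $F_j$, and extend $J_t$ and the added terms to $\D$, with the added terms vanishing near $y$ and $\partial\D$. The result is $H_\eta\in\cH(y)$.

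Near $F_j$, the substitution $u=\Theta_t(w)$ turns equation \eqref{CR} for the $j$-th component into
\begin{equation}\label{local}
w_s=Jw_t+\nabla K(w),\qquad K=h+\eta f,\qquad w:\R\times\R/k_j\Z\to U/\tau\subset\R^2 .
\end{equation}
On $F$ we have $K=\eta f$. Off $F$ the function $K$ has the form \eqref{ends} with $\beta+\eta\gamma$ in place of $\beta$. So $K$ has the same critical points as $f$. After an arbitrarily small change of $f$ in the interior of $F$, no gradient line of $K$ joins two saddles.

\begin{lemma}\label{lem:local}
For small $\eta>0$ the pair $(H_\eta,J_t)$ is regular. Its trajectories in $\Omega$ are the tuples whose $j$-th entry is a $t$-independent solution of \eqref{local} joining critical points of $K$. If $F_j$ is a point, the $j$-th entry is that orbit.
\end{lemma}

\begin{proof}
The argument is the usual one for small autonomous Hamiltonians, cf.\ \cite{SZ}. By Lemma \ref{lem:compact}, $\Crit_{H_\eta}(\Omega)$ approaches $\prod F_j$ as $\eta\to0$. The action of $H_0$ is constant on this connected manifold, so the energy of the trajectories in $\Omega$ tends to zero. By elliptic compactness their loops $u(s,\cdot)$ approach $\prod F_j$, uniformly in $s$. If $F_j$ is a point, the $j$-th component has the same limit at both ends. It therefore has zero energy and is stationary.

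For the other components, $w(s,\cdot)$ is nearly constant and close to $F$. There $D^2K$ is small, because $h$ vanishes to infinite order on $F$. Hence every difference $\tilde w(s,t)=w(s,t+t_0)-w(s,t)$ has mean zero in $t$ and satisfies $|\tilde w_s-J\tilde w_t|\le(\pi/k_j)|\tilde w|$. For functions of mean zero, Fourier expansion gives
\begin{equation}\label{wirt}
\|\tilde w_s-J\tilde w_t\|_{L^2}\ge(2\pi/k_j)\|\tilde w\|_{L^2},
\end{equation}
both on the cylinder and, for $s$-independent functions, on the circle.

On the circle, this shows that the stationary solutions are critical points of $K$. They are non-degenerate orbits, because the Hessian is small and invertible. So trajectories converge exponentially, and \eqref{wirt} on the cylinder gives $\tilde w=0$.

By \eqref{wirt} the linearization along a gradient line is invertible on the non-constant Fourier modes. On the constant mode it is onto, since there are no saddle connections. Finally, all the tuples in the statement lie in $\Omega$ if the sets $U$ are small.
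\end{proof}

The index of a critical point of $K$ is $1$, $0$ or $-1$, plus a constant that depends only on the connected surface $F_j$. So the generating polynomial of the Floer complex is $z^\kappa\prod P_j(z)$ for some $\kappa$.

A trajectory of index one has exactly one non-stationary entry, and this entry joins a saddle and an extremum. Suppose that all ends of $F_j$ are positive. Then $K$ increases outwards along $\partial F_j$. The two descending separatrices of a saddle therefore stay in $F_j$ and end at the unique minimum, so they cancel modulo $2$. The case of negative ends is symmetric, and in the third case there is no extremum. Thus the differential vanishes. This proves Theorem \ref{thm:structure} and Theorem \ref{thm:sharp}(ii).

For Theorem \ref{thm:sharp}(i), replace $X_f$ by a vector field $Z$ that agrees with $X_f$ near and beyond $\partial F$ and has exactly $|e|$ zeros, all non-degenerate. Such a field exists because the index sum is $-e$. For small $\eta$, the field $X_h+\eta Z$ has a small Lipschitz constant near $F$. By \eqref{wirt} its $k_j$-periodic integral curves near $F$ are its zeros, and they are non-degenerate. Transport these perturbations by $\Theta_t$ as before. By Lemma \ref{lem:compact}, the resulting field has exactly $\prod_j|P_j(-1)|=|\chi(\Omega)|$ braids in $\Omega$. \qed

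\section{A finite dimensional reduction of the Cauchy--Riemann equations}

In this section and the next we work in the plane, and time has period $d$. Fix a permutation $\sigma$. Let $E\cong\R^{nd}$ be the space of labelled discrete braids with this permutation. Let $Y$ be the $L^2$-space of maps $u:\R\to(\R^2)^n$ with $u^\alpha(t+d)=u^{\sigma(\alpha)}(t)$, and let $Y^1\subset Y$ be the corresponding $H^1$-space. The centralizer $\Gamma$ of $\sigma$ acts by relabelling. All constructions are made strand by strand and commute with $\Gamma$.

\subsection{Discrete braids as closed curves}\label{sec:lift}

Choose smooth $1$-periodic functions $a,b\ge0$ of mean one, with $b$ supported in $(-\frac14,\frac14)+\Z$ and $a$ supported in $(\frac14,\frac34)+\Z$. In formulas that contain $b(t)$, the index $i$ is the integer nearest to $t$. Write $(\delta^2\xi)_i=\xi_{i+1}-2\xi_i+\xi_{i-1}$. Define the linear map $\Lambda:E\to Y^1$, $\Lambda\xi=(p,q)$, by
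\[
q_t=ap,\qquad p_t=b\,(\delta^2\xi)_i,\qquad q(i)=\xi_i,\qquad p(i+\tfrac12)=\xi_{i+1}-\xi_i .
\]
For $|t-i|\le\frac14$ we have $q=\xi_i$, while $p$ runs from $\xi_i-\xi_{i-1}$ to $\xi_{i+1}-\xi_i$. Between these intervals $p$ is constant and $q$ runs from $\xi_i$ to $\xi_{i+1}$.

For a single sequence $w$, the curve $\Lambda w$ thus meets the origin exactly when $w_i=0$ and $w_{i-1}w_{i+1}\ge0$ for some $i$. Therefore \emph{$\xi\cup Q$ is non-singular if and only if $\Lambda\xi\cup\Lambda Q$ is a braid}. This braid has the same diagram as $\xi\cup Q$. All its crossings are positive, because $p$ has the sign of the slope.

Fix a small constant $\varkappa\in(0,1)$, to be specified in Section \ref{sec:cutoff}. Choose smooth functions $V_i=V_{i+d}$ such that
\begin{itemize}
\item $V_i'(Q_i^\beta)=-(\delta^2Q^\beta)_i$ for every strand $Q^\beta$ of $Q$, and $V_i'(\pm1)=0$;
\item $qV_i'(q)<0$ for $|q|>1$, and $V_i'(q)=-\varkappa q$ for $|q|\ge2$.
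\end{itemize}
Put $g_i(q)=V_i'(q)+\varkappa q$, which has compact support, and put $D=\varkappa-\delta^2$. The operator $D$ is symmetric on $E$, with spectrum in $[\varkappa,5]$. The Hamiltonian
\[
H(x,t)=\tfrac12a(t)p^2+b(t)V_i(q)
\]
has $\Lambda Q$ as a skeleton. The strands of $Q^*$ are rest points of the parabolic flow
\begin{equation}\label{parabolic}
\xi_s=\cR(\xi),\qquad \cR(\xi)_i=(\delta^2\xi)_i+V_i'(\xi_i)=-(D\xi)_i+g_i(\xi_i).
\end{equation}

For $\eps\ge0$ let $G_\eps(t)=\diag(\eps,\,b(t)+\eps)$. For $0<\eps<1$ we consider
\begin{equation}\label{CReps}
G_\eps u_s=Ju_t+\nabla(H+h)(u,t).
\end{equation}
From now on $h$ denotes any smooth $d$-periodic function with compact support in $x$ and with $\|h\|_{C^2}\le\eps^2$.

Equation \eqref{CReps} is an instance of \eqref{CR}. To see this, put $\gamma=(\det G_\eps)^{1/2}$ and $\bar\gamma=\int_0^d\gamma\,dt$. In the variables $s/\bar\gamma$ and $\int_0^t\gamma/\bar\gamma$, the equation becomes \eqref{CR} with the compatible structure $J_t=\gamma G_\eps^{-1}J$ and the Hamiltonian $\bar\gamma(H+h)/\gamma$.

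\subsection{A spectral gap}

Let $A=-J\frac{d}{dt}-\diag(a,-\varkappa b)$. This operator is self-adjoint on $Y$ with domain $Y^1$. An element of its kernel satisfies $(p\cdot q)_t=a|p|^2+\varkappa b|q|^2$. Integrating over a period gives $ap=bq=0$, so the element is constant, and hence zero. Thus $A$ is invertible.

The same argument applies when $a$ and $b$ are deformed linearly to the constant $1$. So $A$ has the Conley--Zehnder index of a constant hyperbolic system, which is $0$.

Define an isometry $\jmath:E\to Y$ by $(\jmath\xi)(t)=(0,b(t)^{1/2}\xi_i)$. From the definition of $\Lambda$,
\begin{equation}\label{ALambda}
A\Lambda\xi=G_0^{1/2}\jmath D\xi .
\end{equation}

\begin{lemma}\label{lem:gap}
For small $\eps>0$, the self-adjoint operator $L=G_\eps^{-1/2}AG_\eps^{-1/2}$ has exactly $nd$ eigenvalues in $[\varkappa/2,6]$. Its other eigenvalues have modulus at least $\lambda_\eps$, where $\lambda_\eps\to\infty$ as $\eps\to0$. If $\Pi$ is the spectral projection for the first group, then $\Pi\to\jmath\jmath^*$ and $L\Pi\to\jmath D\jmath^*$ in norm.
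\end{lemma}

\begin{proof}
The compact self-adjoint operators $T_\eps=G_\eps^{1/2}A^{-1}G_\eps^{1/2}$ are norm continuous in $\eps\ge0$, and $T_\eps=L^{-1}$ for $\eps>0$. It therefore suffices to show that $T_0=\jmath D^{-1}\jmath^*$.

Let $w=(w^p,w^q)\in Y$ and $(p,q)=A^{-1}G_0^{1/2}w$. Then
\[
q_t=ap,\qquad p_t=\varkappa bq-b^{1/2}w^q .
\]
So $q$ equals a constant $\xi_i$ for $|t-i|\le\frac14$, and $p=\xi_{i+1}-\xi_i$ between these intervals. Integrating the second equation over $|t-i|\le\frac14$ gives $D\xi=\jmath^*w$. Hence $T_0w=\jmath\xi=\jmath D^{-1}\jmath^*w$.
\end{proof}

\subsection{The invariant manifold}

\begin{proposition}\label{prop:reduction}
For all small $\eps$ and all $h$, there are a $C^1$ vector field $\cR_\eps$ on $E$ and a continuous injection $\Lambda_\eps:E\to Y^1$, both $\Gamma$-equivariant, with the following properties.
\begin{enumerate}
\item[(i)] $\Lambda_\eps$ maps the bounded orbits of $\cR_\eps$ bijectively onto the bounded solutions of \eqref{CReps}.
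\item[(ii)] As $\eps\to0$, we have $\cR_\eps\to\cR$ and $\Lambda_\eps\to\Lambda$, uniformly on compact sets and uniformly in $h$. All bounded orbits lie in a fixed ball.
\item[(iii)] If $x=\Lambda_\eps\xi$ is a non-degenerate stationary solution, then $\xi$ is a hyperbolic rest point, and its unstable manifold has dimension $\mu(x)$.
\item[(iv)] Along an orbit joining two such rest points $\xi_-$ and $\xi_+$, the kernel of the linearization of \eqref{CReps} is isomorphic to $TW^u(\xi_-)\cap TW^s(\xi_+)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $v=G_\eps^{1/2}u$, equation \eqref{CReps} reads
\begin{equation}\label{veq}
v_s+Lv=f(v),\qquad f(v)=G_\eps^{-1/2}\bigl((0,b\,g_i(q))+\nabla h(u,t)\bigr).
\end{equation}
The map $f$ is given pointwise by a smooth function of $(t,v)$. The first term is bounded by $b^{1/2}\max|g_i|$, and its derivative is $\frac{b}{b+\eps}\,g_i'$. The second term and its derivative are $O(\eps)$. So there are constants $C$ and $M\ge1$, independent of $\eps$ and $h$, such that $\|f(v)\|_Y\le C$ and the pointwise derivative of $f$ is bounded by $M$.

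\emph{Step 1: existence.} Put $\vartheta=6+4M$, and take $\eps$ so small that $\lambda=\lambda_\eps\ge\vartheta+8M$. Let $\cY=L^2(\R,e^{-2\vartheta|s|}ds;Y)$. Let $\Pi_\pm$ be the spectral projections of $L$ for $[\lambda,\infty)$ and $(-\infty,-\lambda]$. For $\varphi\in\cY$, the only solution in $\cY$ of $v_s+Lv=\varphi$ with $\Pi v(0)=0$ is
\begin{align*}
(\cS\varphi)(s)={}&\int_0^se^{-L(s-s')}\Pi\varphi(s')\,ds'\\
&+\int_{-\infty}^se^{-L(s-s')}\Pi_+\varphi(s')\,ds'-\int_s^\infty e^{-L(s-s')}\Pi_-\varphi(s')\,ds' .
\end{align*}
By Young's inequality,
\[
\|\cS\|\le\frac1{\vartheta-6}+\frac2{\lambda-\vartheta}\le\frac1{2M}.
\]
Hence, for each $\zeta\in\Pi Y$, the equation $v=e^{-Ls}\zeta+\cS f(v)$ has a unique solution $v_\zeta\in\cY$. These are all the solutions of \eqref{veq} in $\cY$. The map $\zeta\mapsto v_\zeta$ is Lipschitz, uniformly in $\eps$ and $h$.

Let $\Phi(\zeta)=(1-\Pi)v_\zeta(0)$. It is given by the last two integrals, with $s=0$ and $\varphi=f(v_\zeta)$. This yields
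\begin{equation}\label{Phi}
\|\Phi(\zeta)\|\le2C/\lambda,\qquad \operatorname{Lip}\Phi\le C'(\lambda-\vartheta)^{-1/2},
\end{equation}
the second by the Cauchy--Schwarz inequality. The space $\cY$ is invariant under translation in $s$. So the solutions in $\cY$ are exactly the curves $v=\zeta+\Phi(\zeta)$ with
\[
\zeta_s=\cR_\eps(\zeta):=-L\zeta+\Pi f(\zeta+\Phi(\zeta)).
\]

\emph{Step 2: differentiability.} Write $f(v')-f(v)=B(v,v')(v'-v)$. Here $B(v,v')$ is multiplication by the mean of the pointwise derivative of $f$ along the segment from $v$ to $v'$. It has norm at most $M$. By dominated convergence it depends continuously on $v,v'\in\cY$ in the strong operator topology, and so does $(1-\cS B)^{-1}$. We have
\[
v_{\zeta'}-v_\zeta=\bigl(1-\cS B(v_\zeta,v_{\zeta'})\bigr)^{-1}e^{-Ls}(\zeta'-\zeta),
\]
and $\Pi Y$ has finite dimension. So $\zeta\mapsto v_\zeta$ is of class $C^1$. The range of its derivative consists of all solutions in $\cY$ of the linearization of \eqref{veq} along $v_\zeta$.

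In the same way, $f$ composed with a $C^1$ map from a finite dimensional space into $\cY$ or $Y$ is again $C^1$. Therefore $\Phi$ and $\cR_\eps$ are $C^1$. Moreover, $1+D\Phi$ maps the solutions of the linearized reduced equation bijectively onto the solutions in $\cY$ of the linearization of \eqref{veq}.

\emph{Step 3: proof of (i) and (ii).} By Lemma \ref{lem:gap}, $\jmath^*$ identifies $\Pi Y$ with $E$; we write $\xi=\jmath^*\zeta$. Put $\Lambda_\eps\xi=G_\eps^{-1/2}(\zeta+\Phi(\zeta))$. Equation \eqref{veq} gives
\begin{equation}\label{Lambdaeps}
A\Lambda_\eps\xi=G_\eps^{1/2}\bigl[f(\zeta+\Phi(\zeta))-(1+D\Phi(\zeta))\cR_\eps(\zeta)\bigr].
\end{equation}
So $\Lambda_\eps$ is continuous with values in $Y^1$. A bounded orbit thus gives a bounded weak solution of \eqref{CReps}, which is smooth by elliptic regularity. Conversely, a bounded solution lies in $\cY$ and gives a bounded orbit. This proves (i). Bounded orbits satisfy $\|\zeta\|\le2C/\varkappa$, because $L\ge\varkappa/2$ on $\Pi Y$.

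Now let $\eps\to0$, with $\xi$ in a compact set. Then $\zeta+\Phi(\zeta)\to\jmath\xi$ and $D\Phi\to0$ by \eqref{Phi}. The formula for $f$ gives $f(\jmath\xi)\to\jmath g(\xi)$, where $g(\xi)_i=g_i(\xi_i)$. Hence $\cR_\eps(\xi)\to-D\xi+g(\xi)=\cR(\xi)$. The right side of \eqref{Lambdaeps} tends to $G_0^{1/2}\jmath D\xi$. By \eqref{ALambda}, $\Lambda_\eps\xi\to\Lambda\xi$ in $Y^1$.

\emph{Step 4: proof of (iii) and (iv).} At a stationary solution $v$, the operator $B=B(v,v)$ is symmetric, and the Hessian of the action is $G_\eps^{1/2}(L-B)G_\eps^{1/2}$. For $0\le\theta\le1$, the operator $L-\theta B$ has $nd$ eigenvalues in $[-M,6+M]$, which we call central. All its other eigenvalues have modulus greater than $\vartheta$.

By Step 2, the central eigenvalues at $\theta=1$ are the eigenvalues of $-D\cR_\eps(\xi)$. So $\xi$ is hyperbolic. At $\theta=0$ the central eigenvalues are positive, and the other eigenvalues never cross zero. Hence $\dim W^u(\xi)$ is minus the spectral flow from $A$ to the Hessian. By \cite{RS}, applied to each component, this is the difference of the Conley--Zehnder indices, namely $\mu(x)-0$.

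The kernel in (iv) consists of the solutions of the linearized equation that decay at both ends. They lie in $\cY$. By Step 2 they correspond to the solutions of the linearized reduced equation that decay at both ends. These form $TW^u(\xi_-)\cap TW^s(\xi_+)$.
\end{proof}

\section{Computing the braid Floer homology}

We now prove Theorem \ref{thm:iso}. By (B2) and (B3) we may assume that $\ell=0$ and $y=\Lambda Q$. Radial homeomorphisms that fix $y$ identify the braid classes in all large discs with each other and with those in the plane. They preserve properness. Let $\tilde\Omega$ be the set of labelled representatives of $\Omega$ with permutation $\sigma$, and put
\[
O=\{\xi\in(-1,1)^{nd}:\Lambda\xi\in\tilde\Omega\},\qquad 
Z=\{\xi\in[-1,1]^{nd}:\Lambda\xi\in\operatorname{cl}\tilde\Omega\}.
\]
The group $\Gamma$ acts freely on $O$. The components $O_j$ of $O/\Gamma$ are the discrete classes of the theorem, and $N_j=\operatorname{cl}O_j\subset E/\Gamma$. For $\xi\in O$, the number of crossings of $\xi\cup Q^*$ is the algebraic crossing number of $\Lambda\xi\cup y$. It is therefore a constant, which we call $c_\Omega$.

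\subsection{Isolation}

We use the monotonicity property of parabolic flows \cite[\S3]{GVV}:
\begin{enumerate}
\item[(M)] If a discrete braid with no two identical strands evolves by \eqref{parabolic}, then it is singular only at isolated times. At each of these times the number of crossings drops.
\end{enumerate}
Let $S$ be the union of the orbits of $\cR$ that are contained in $Z$. It is compact. Since $qV_i'(q)<0$ for $|q|>1$, the maximum principle confines all bounded orbits to $[-1,1]^{nd}$. So $S$ contains every bounded orbit that $\Lambda$ maps into $\operatorname{cl}\tilde\Omega$.

\begin{lemma}\label{lem:indexpair}
We have $S\subset O$, and $(N_j,N_j^-)$ is an index pair for the part of $S/\Gamma$ in $O_j$.
\end{lemma}

\begin{proof}
We first show:
\begin{enumerate}
\item[$(*)$] If two strands of $\xi(0)\cup Q^*$ are identical, then $\xi(s)\in Z$ only for isolated values of $s$.
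\end{enumerate}
The identical strands are the same for all $s$. Delete the repetitions. By (M), the remaining braid is non-singular except at isolated times. Suppose that $\xi(s)\in Z$ at a time when it is non-singular. Then any two strands of $\Lambda\xi(s)\cup y$ are disjoint or identical. By properness, $\Lambda\xi(s)\in\tilde\Omega$. So the repeated strand is one of the constants $\pm1$. The corresponding strand of $\Lambda\xi(s)$ lies strictly above, or strictly below, all other strands. It can be moved to the boundary of a large disc, which contradicts properness. This proves $(*)$.

By $(*)$, an orbit in $Z$ has no identical strands. At its non-singular times it lies in $O$ and has $c_\Omega$ crossings. By (M) it has no singular times. Thus $S\subset O$, and each $N_j$ is an isolating neighbourhood.

Let $W$ be the closure of the set of non-singular $\xi\cup Q^*$ with fewer than $c_\Omega$ crossings. It is disjoint from $O$, and it is positively invariant by (M). Suppose that $\xi(0)\in N_j$ and that $\xi(s)\notin N_j$ for some $s>0$. Orbits that start in $O_j$ close to $\xi(0)$ have then left $O_j$ by time $s$, and by (M) they lie in $W$ at that time. So $\xi(s)\in W$. Since $W$ is closed, an orbit can leave $N_j$ only through $N_j\cap W$. Hence $(N_j,N_j\cap W)$ is an index pair.

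Clearly $N_j^-\subset N_j\cap W$. Conversely, let $\xi(0)\in N_j\cap W$. Then $\xi(s)\notin N_j$ for all small $s>0$. This follows from $(*)$ if there are identical strands, and otherwise from (M) and $\xi(s)\in W$. So all orbits that start in $O_j$ close to $\xi(0)$ leave $O_j$ close to $\xi(0)$. Almost all of them leave through a face of codimension one, and the number of crossings decreases across that face. Therefore $\xi(0)\in N_j^-$.
\end{proof}

Choose a compact $\Gamma$-invariant neighbourhood $\cN\subset O$ of $S$. It isolates $S$.

\begin{lemma}\label{lem:match}
For all small $\eps$ and all $h$, the set $\cN/\Gamma$ is an isolating neighbourhood for $\cR_\eps$, with homological Conley index $\bigoplus_jH_*(N_j,N_j^-;\Z_2)$. Moreover, $\Lambda_\eps$ maps the orbits contained in $\cN$ onto the bounded solutions of \eqref{CReps} in $\tilde\Omega$.
\end{lemma}

\begin{proof}
The first statement follows from Lemma \ref{lem:indexpair}, Proposition \ref{prop:reduction}(ii) and continuation of the Conley index. Since $\Lambda\cN$ is a compact subset of the open set $\tilde\Omega$, we have $\Lambda_\eps\cN\subset\tilde\Omega$ for small $\eps$.

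Suppose that for a sequence $\eps\to0$ there are bounded solutions $\Lambda_\eps\xi_\eps(s)$ in $\tilde\Omega$ with $\xi_\eps(0)\notin\cN$. By Proposition \ref{prop:reduction}(ii), a subsequence converges to a bounded orbit $\xi(s)$ of $\cR$ with $\Lambda\xi(s)\in\operatorname{cl}\tilde\Omega$. Then $\xi(0)\in S$, although $\xi(0)\notin\operatorname{int}\cN$. This is a contradiction.
\end{proof}

\subsection{From the plane to a disc}\label{sec:cutoff}

Fix $\eps$ as in Lemma \ref{lem:match}. Write $H=H_2+H_1$ with $H_2=\frac12(ap^2-\varkappa bq^2)$. Then $H_1$ and its gradient are bounded. In this subsection, lengths and discs refer to the symplectic coordinates $(\varkappa^{-1/4}p,\varkappa^{1/4}q)$. In these coordinates the coefficients of $H_2$ are $O(\sqrt\varkappa)$.

Fix a cut-off function $c_1$ that equals $1$ for $|x|\le\frac12$ and has support in $|x|<1$. Put $c_R(x)=c_1(x/R)$. The Hessian of $c_RH_2$ is $O(\sqrt\varkappa)$, uniformly in $R$. We choose $\varkappa$ at the outset so that it is less than $1/(20nd)$. On the disc of radius $R$, for large $R$, let
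\[
H_R=c_RH_2+c_{\sqrt R}H_1\in\cH(y).
\]

\begin{lemma}\label{lem:bound}
There is a $\rho_0$ such that all bounded solutions of \eqref{CReps} satisfy $|u|<\rho_0$, and such that the following holds for all large $R$. If $H'\in\cH(y)$ and $\|H'-H_R\|_{C^2}\le1/(20nd)$, then all trajectories in $\Omega$ of \eqref{CReps}, with $H'$ in place of $H+h$, satisfy $|u|<\rho_0$.
\end{lemma}

\begin{proof}
Since $L$ is self-adjoint and invertible, a bounded solution of $G_\eps u_s+Au=\varphi$ satisfies $\sup_s\|u(s)\|_Y\le C\sup|\varphi|$. Interior elliptic estimates then give $\sup|u|\le C\sup|\varphi|$. The gradient of $H+h-H_2$ is bounded. So is the gradient of $H'-H_2$ on $|x|\le R/2$, uniformly in $R$. This gives a bound $\rho_0$, independent of $R$, for \eqref{CReps}. The same bound holds for every component of a solution for $H'$ that stays in $|x|\le R/2$. It remains to show that trajectories in $\Omega$ stay there.

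Consider first $x\in\Crit_{H'}(\Omega)$. Call a strand \emph{far} if its component leaves $|x|\le R/2$, and suppose that far strands exist. On $|x|\ge\sqrt R$ the field $X_{H'}$ agrees with a field on the whole disc that has Lipschitz constant at most $1/(10nd)$ and norm at most $R/(10nd)$. So in time $nd$ a far strand moves by at most $R/10$, and it stays in $|x|\ge 2R/5$. In the same time, the difference of two far strands turns through an angle of at most $1/10$.

Let $x^1$ be a strand for which $|x^1(0)|$ is maximal. It is far. The difference $x^1(t+d)-x^1(t)$ has mean zero over a period of the component. If it were non-zero it would turn through at least $\pi$, so $x^1$ has period $d$.

For every other strand $x^\alpha$ of $x\cup y$, the vector $x^\alpha(0)-x^1(0)$ makes an obtuse angle with $x^1(0)$. Hence $x^\alpha(t)-x^1(t)$ is never a positive multiple of $x^1(0)$. For far strands this follows from the bound on the turning angle, and for the others from $|x^\alpha|<\rho_0$. We can therefore slide $x^1$ in the direction $x^1(0)$ to the boundary. This contradicts properness. So all of $\Crit_{H'}(\Omega)$ lies in $|x|<\rho_0$.

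It follows that the energy of the trajectories in $\Omega$ is bounded independently of $R$. Suppose that for a sequence $R\to\infty$ there are trajectories $u$ that leave $|x|\le R/2$. Translate them in $s$ so that $\max_t|u(0,t)|=R/4$. The functions $u/R$ are bounded, their energy tends to zero, and they solve the equation for $c_1H_2$ up to an error $O(1/R)$. By elliptic estimates, a subsequence converges locally uniformly to an $s$-independent solution of supremum norm $\frac14$. This is a non-zero element of $\ker A$, a contradiction.
\end{proof}

\subsection{The proof of Theorem \ref{thm:iso}}

Take $R$ so large that Lemma \ref{lem:bound} applies and $H_R=H$ on $|x|\le2\rho_0$. By (B1) there is a regular $H'\in\cH(y)$ so close to $H_R$ that the lemma applies to $H'$ and that $h=c_{2\rho_0}(H'-H_R)$ satisfies $\|h\|_{C^2}\le\eps^2$. On $|x|\le\rho_0$ we have $H'=H+h$.

By Lemma \ref{lem:bound}, the trajectories of $H'$ in $\Omega$ are exactly the bounded solutions of \eqref{CReps} in $\Omega$. By Lemma \ref{lem:match}, they correspond to the orbits of $\cR_\eps$ in $\cN/\Gamma$. The action is a strict Lyapunov function on these orbits.

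By Proposition \ref{prop:reduction}(iii), the rest points in $\cN/\Gamma$ are hyperbolic, with unstable dimension $\mu$. By regularity and part (iv), along each connecting orbit
\[
\dim\bigl(TW^u(\xi_-)\cap TW^s(\xi_+)\bigr)=\dim W^u(\xi_-)-\dim W^u(\xi_+).
\]
This says that the intersection is transverse. Thus the Floer complex of $H'$ in $\Omega$ \emph{is} the Morse complex of the invariant set of $\cR_\eps$ in $\cN/\Gamma$, with the same grading.

We now use a classical theorem \cite{Fl,McC,Sal}. Suppose that an isolated invariant set has a strict Lyapunov function and consists of hyperbolic rest points and transverse connecting orbits. Then the complex that counts these orbits computes its homological Conley index. The proof filters the set by unstable dimension and identifies the incidence numbers with intersection numbers, and it needs only $C^1$ stable and unstable manifolds. Together with Lemma \ref{lem:match}, this gives
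\[
\HB_*(\Omega)\cong\bigoplus_jH_*(N_j,N_j^-;\Z_2). \qquad\qed
\]

\begin{remark}\label{rem:GVV}
The invariant of \cite{GVV} sums over the discrete classes that are isotopic to a given one \emph{through positive braids}. Summing Theorem \ref{thm:iso} over the classes $\Omega$ in a fiber $[x]\rel y$ gives the sum over those that are isotopic through arbitrary braids. The two relations differ in general. For example, $\sigma_1^3\sigma_2^2$ and $\sigma_1^2\sigma_2^3$ are conjugate but not positively isotopic.

They agree as soon as the braid is conjugate to a positive braid divisible by the half twist $\Delta$, and one extra full twist ensures this. Indeed, by \cite{EM}, repeated cycling takes every positive conjugate to one that is divisible by $\Delta$. Also by \cite{EM}, a conjugation between two such braids factors, up to the centre, into conjugations by divisors of $\Delta$, through braids divisible by $\Delta$. Each of these steps is a cyclic permutation of a positive word. For such $\ell$, the group $\HB_k([x]\rel y)$ is therefore the homology in degree $k+2n\ell$ of the invariant of \cite{GVV}.
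\end{remark}

\section{Examples}

\subsection{Example}

Let $y$ consist of $c\ge2$ small pairs of points and one further strand. Each pair makes a counterclockwise half turn about its midpoint. The further strand runs once clockwise along a circle that encloses the pairs. Let $\Omega$ be the class of a constant strand between the pairs and the circle.

This strand winds $0$ times about the strands of the pairs and $-1$ times about the outer strand. So it cannot collapse onto the outer strand or onto $\partial\D$. It cannot collapse onto a pair, since the pairs have period two. Thus $\Omega$ is proper.

In the normal form, $F_1$ is a disc with $c$ holes on which the isotopy is the identity, and all its ends are negative. Hence
\[
P_\Omega(z)=z^{-1}+c .
\]
The least number of non-degenerate closed integral curves in $\Omega$ is $c-1$ for arbitrary fields and $c+1$ for Hamiltonian fields.

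\subsection{Example}

Let $y$ consist of one such pair at the centre and a constant strand near $\partial\D$. Choose reduced fractions
\[
\tfrac12>\frac{l_1}{k_1}>\dots>\frac{l_r}{k_r}>0
\]
with odd denominators. Let $x_j$ be an orbit of the uniform rotation with rotation number $l_j/k_j$. Place these orbits on concentric circles between the pair and the constant strand, with radii increasing in $j$. Let $\Omega$ be the class of $x_1\cup\dots\cup x_r$, which has $n=\sum k_j$ free strands.

The mean winding number of $x_j$ is $l_j/k_j$ about each strand of the pair and $0$ about the constant strand. These numbers exclude every collapse, so $\Omega$ is proper. Each $F_j$ is the quotient of a plateau and has two negative ends. Hence
\[
P_\Omega(z)=z^{2(l_1+\dots+l_r)-r}(1+z)^r .
\]
Here $\chi(\Omega)=0$, and some field in $\cF(y)$ has no braid in $\Omega$. Every Hamiltonian field has one. If all of them are non-degenerate, it has at least $2^r$, and this number is attained.

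\begin{thebibliography}{99}

\bibitem{GVVW} J.B. van den Berg, R. Ghrist, R.C. Vandervorst and W. W\'ojcik, \emph{Braid Floer homology}, J. Differential Equations \textbf{259} (2015), 1663--1721; arXiv:0910.0647.

\bibitem{CC1} A. Cotton-Clay, \emph{Symplectic Floer homology of area-preserving surface diffeomorphisms}, Geom. Topol. \textbf{13} (2009), 2619--2674.

\bibitem{CC2} A. Cotton-Clay, \emph{A sharp bound on fixed points of surface symplectomorphisms in each mapping class}, arXiv:1009.0760.

\bibitem{CV} A. Czechowski and R.C. Vandervorst, \emph{Symplectomorphisms and discrete braid invariants}, J. Fixed Point Theory Appl. \textbf{19} (2017), 231--262.

\bibitem{EM} E.A. Elrifai and H.R. Morton, \emph{Algorithms for positive braids}, Quart. J. Math. Oxford \textbf{45} (1994), 479--497.

\bibitem{Fl} A. Floer, \emph{Witten's complex and infinite-dimensional Morse theory}, J. Differential Geom. \textbf{30} (1989), 207--221.

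\bibitem{GK} M. Gerber and A. Katok, \emph{Smooth models of Thurston's pseudo-Anosov maps}, Ann. Sci. \'Ecole Norm. Sup. \textbf{15} (1982), 173--204.

\bibitem{GVV} R. Ghrist, J.B. van den Berg and R.C. Vandervorst, \emph{Morse theory on spaces of braids and Lagrangian dynamics}, Invent. Math. \textbf{152} (2003), 369--432.

\bibitem{Gr} N. Grunder, \emph{Braid stability and a Floer theory of braid isotopies}, arXiv:2609.34961.

\bibitem{JG} B. Jiang and J. Guo, \emph{Fixed points of surface diffeomorphisms}, Pacific J. Math. \textbf{160} (1993), 67--89.

\bibitem{JZ} B. Jiang and H. Zheng, \emph{A trace formula for the forcing relation of braids}, Topology \textbf{47} (2008), 51--70.

\bibitem{McC} C. McCord, \emph{The connection map for attractor-repeller pairs}, Trans. Amer. Math. Soc. \textbf{307} (1988), 195--203.

\bibitem{Mil} J. Milnor, \emph{Lectures on the $h$-cobordism theorem}, Princeton University Press, 1965.

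\bibitem{MV} S. Muna\`o and R.C. Vandervorst, \emph{The Poincar\'e--Hopf theorem for relative braid classes}, Math. Z. \textbf{287} (2017), 679--703; arXiv:1204.0642.

\bibitem{RS} J. Robbin and D. Salamon, \emph{The spectral flow and the Maslov index}, Bull. London Math. Soc. \textbf{27} (1995), 1--33.

\bibitem{Sal} D. Salamon, \emph{Morse theory, the Conley index and Floer homology}, Bull. London Math. Soc. \textbf{22} (1990), 113--140.

\bibitem{SW} D. Salamon and J. Weber, \emph{Floer homology and the heat flow}, Geom. Funct. Anal. \textbf{16} (2006), 1050--1138.

\bibitem{SZ} D. Salamon and E. Zehnder, \emph{Morse theory for periodic solutions of Hamiltonian systems and the Maslov index}, Comm. Pure Appl. Math. \textbf{45} (1992), 1303--1360.

\bibitem{Th} W.P. Thurston, \emph{On the geometry and dynamics of diffeomorphisms of surfaces}, Bull. Amer. Math. Soc. \textbf{19} (1988), 417--431.

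\bibitem{VI} A. Vanderbauwhede and G. Iooss, \emph{Center manifold theory in infinite dimensions}, Dynamics Reported (N.S.) \textbf{1}, Springer, 1992, 125--163.

\end{thebibliography}

\end{document}
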